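\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem*{mthm}{Main Theorem}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{nota}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ObsDiam}{\operatorname{ObsDiam}}
\newcommand{\PartDiam}{\operatorname{PartDiam}}

\title[Observable diameter via quantile couplings]{A short proof of the
observable diameter estimates\\ for product measures with an interior zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
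Shioya recently found the order of growth of the observable diameter of the
$\ell^p$-powers of an interval whose density vanishes like a power at an
interior point. We give a short proof of his theorem in full generality.
Two couplings in quantile coordinates, one for each bound, treat all finite
$p$ and all vanishing orders at once, and the different regimes are read off
from one elementary integral. The only results quoted are the inequalities of
Pinsker and of Dvoretzky, Kiefer, and Wolfowitz.
\end{abstract}

\maketitle

\section{Introduction}

Gromov's observable diameter \cite{Gromov} records the largest fluctuation of
a $1$-Lipschitz function on a metric measure space, and so quantifies the
concentration phenomenon of L\'evy and Milman; see \cite{Ledoux} for
background. For the $n$-th $\ell^p$-power of a bounded space, Ozawa and Shioya
\cite{OS}, completing an argument of Gromov, proved that it is
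$O(n^{1/(2p)})$, and that uniformly discrete spaces attain this order. At the
other extreme, the $\ell^2$-powers of a space concentrate independently of $n$
precisely when the space has a spectral gap \cite{GM,GRS}. An interval whose
density has an interior zero lies between these two situations. Its behavior
was determined by Shioya \cite{Shioya}, and our purpose is to give a simpler
proof of his result.

The setting is as follows. Let $d\mu=\rho\,d\cL^1$ be a probability measure on
$[0,1]$. Suppose that, for some $a\in(0,1)$ and some positive numbers
$\delta,\alpha_\pm,c_\pm,C_\pm,c_\delta$, almost every $x\in[0,1]$ satisfies
\begin{align}
 c_\pm|x-a|^{\alpha_\pm}\le\rho(x)&\le C_\pm|x-a|^{\alpha_\pm}
 &&\text{if }0<\pm(x-a)<2\delta,\label{eq:power}\\
 \rho(x)&\ge c_\delta &&\text{if }|x-a|\ge\delta.\label{eq:away}
\end{align}
Write $\alpha_*:=\max\{\alpha_-,\alpha_+\}$ and
$X_{n,p}:=([0,1]^n,d_p,\mu^{\otimes n})$, where $d_p(x,y):=\|x-y\|_p$ and
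$1\le p\le\infty$.

\begin{mthm}[Shioya \cite{Shioya}]
For each $0<\kappa<1$ and all sufficiently large $n$,
\[
 \ObsDiam(X_{n,p};-\kappa)\asymp
 \begin{cases}
 n^{1/2},&p=1,\\
 n^{1/p-1/2},&1<p\le2,\ \alpha_*<1/(p-1),\\
 n^{1/p-1/2}(\log n)^{1/p},&1<p\le2,\ \alpha_*=1/(p-1),\\
 n^{\frac1{2p}-\frac1{2(\alpha_*+1)}},&1<p\le2,\ \alpha_*>1/(p-1),\\
 1,&2<p<\infty,\ \alpha_*\le p-1,\\
 n^{\frac1{2p}-\frac1{2(\alpha_*+1)}},&2<p<\infty,\ \alpha_*>p-1,\\
 1,&p=\infty,
 \end{cases}
\]
with implied constants depending only on $\rho$, $p$, and $\kappa$.
\end{mthm}

The proof in \cite{Shioya}, the only earlier one we know of, proceeds regime by
regime. Its upper bounds regularize $\rho$ and then use a weighted variance
inequality for $p\le2$, and a $T_p$ inequality derived from the criteria of
Muckenhoupt and Gozlan for $p>2$. Its lower bounds use a theorem of \cite{OS},
a majority observable, and a Hopf--Lax estimate, together with the
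Berry--Esseen theorem and an amplification step that reaches every $\kappa$.

We replace these arguments by two estimates, valid for all $1\le p<\infty$ and
all $\alpha_\pm>0$. Set
\begin{equation}\label{eq:Lambda}
 \gamma:=\frac{\alpha_*}{\alpha_*+1},\qquad
 \Lambda(\eps):=\eps^{p-2}\int_0^1(s+\eps)^{-\gamma p}\,ds
 \quad(0<\eps\le1).
\end{equation}
We shall prove
\begin{equation}\label{eq:two-sided}
 \Lambda(n^{-1/2})\lesssim\ObsDiam(X_{n,p};-\kappa)^p
 \lesssim\max_{n^{-1/2}\le\eps\le1}\Lambda(\eps).
\end{equation}
After that, it only remains to evaluate the integral and to note that a single
coordinate gives a constant lower bound.

Here is the idea. The quantile function $Q$ of $\mu$ carries the uniform
measure on the cube to $\mu^{\otimes n}$, and moving a uniform variable by
$\eps$ changes its image under $Q$ by about
$(\eps^2\Lambda(\eps))^{1/p}$ in $L^p$. For the upper bound, we move a uniform
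point of the cube into a given set of measure at least $1/2$, shifting the
$i$-th coordinate by at most $\eps_i$, where $\sum_i\E\eps_i^2\le1$. The key
point is that $\eps_i$ is \emph{independent} of the $i$-th coordinate. Hence
the singularity of $Q$ is simply averaged, and no regularization is needed.
For the lower bound, we move all coordinates to the right by a small multiple
of $n^{-1/2}$. This hardly changes their joint law, but with high probability
it increases a suitable $1$-Lipschitz combination of order statistics by a
multiple of $\Lambda(n^{-1/2})^{1/p}$.

Both couplings have classical sources. The first is that of Rosenblatt
\cite{Rosenblatt} and Knothe \cite{Knothe}, and we estimate it by Marton's
entropy method \cite{Marton}; Talagrand \cite{Talagrand} combined the two for
the Gaussian measure. The second is a one-sided form of Chatterjee's
perturbation method \cite[Section~1]{Chatterjee}, applied to a dilation of
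exponential variables. Lipschitz functions of the empirical measure were used
to test product concentration by Gozlan \cite{Gozlan}, and their link with
order statistics is developed by Bobkov and Ledoux \cite{BL}. The mass scale
$n^{-1/2}$ is already present in \cite{Shioya}, and quantile estimates akin to
Lemma~\ref{lem:quantile} appear in Section~4.2 there, for the regularized
measure. No result of \cite{Shioya} is used below.

\section{Preliminaries}

\begin{defn}[Partial and observable diameter]
Let $0<\kappa<1$. For a Borel probability measure $\nu$ on $\R$, the
\emph{partial diameter} $\PartDiam(\nu;1-\kappa)$ is the infimum of the
diameters of the Borel sets, or equivalently of the closed intervals, of
$\nu$-measure at least $1-\kappa$. The \emph{observable diameter}
$\ObsDiam(X_{n,p};-\kappa)$ is the supremum of
$\PartDiam(f_*\mu^{\otimes n};1-\kappa)$ over all $1$-Lipschitz functions
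$f:X_{n,p}\to\R$.
\end{defn}

\begin{nota}
By $A\lesssim B$, or $B\gtrsim A$, we mean $A\le CB$ with $C$ depending only
on $\rho$ (including the data in \eqref{eq:power} and \eqref{eq:away}), $p$,
and $\kappa$. The symbol $\asymp$ stands for both inequalities. The
coordinates of $x\in\R^n$ in nondecreasing order are
$x_{(1)}\le\dots\le x_{(n)}$.
\end{nota}

\begin{defn}[Quantile function]
Since $\rho>0$ a.e., the function $F(x):=\mu([0,x])$ is an increasing
homeomorphism of $[0,1]$. Its inverse $Q$ is the \emph{quantile function}. We
let $Q$ act on $[0,1]^n$ coordinatewise, so that $Q(U)$ has law
$\mu^{\otimes n}$ when $U$ is uniform on $[0,1]^n$. We put
$\theta:=F(a)\in(0,1)$.
\end{defn}

\begin{lem}\label{lem:constant}
For all $n\ge1$ and $1\le p\le\infty$, we have
$\ObsDiam(X_{n,p};-\kappa)\gtrsim1$.
\end{lem}

\begin{proof}
The function $x\mapsto x_1$ is $1$-Lipschitz with law $\mu$, and
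$\PartDiam(\mu;1-\kappa)>0$ because $F$ is uniformly continuous.
\end{proof}

The next fact is a standard rearrangement inequality.

\begin{lem}\label{lem:sort}
For $1\le p<\infty$, the map $x\mapsto(x_{(1)},\dots,x_{(n)})$ is
$1$-Lipschitz for $d_p$.
\end{lem}

\begin{proof}
If $s\le s'$ and $t\le t'$, then $s-t$ and $s'-t'$ lie between $s-t'$ and
$s'-t$, and the two pairs have the same sum. By convexity,
$|s-t|^p+|s'-t'|^p\le|s-t'|^p+|s'-t|^p$. Given $x$ and $y$, relabel the
indices so that $x$ is sorted. Sorting $y$ by successive swaps of inverted
pairs then never increases $d_p(x,y)$.
\end{proof}

\subsection{Two classical inequalities}

Proofs can be found in \cite[Chapter~4]{BLM} and \cite{DKW}, respectively.

\begin{thm}[Pinsker]\label{thm:Pinsker}
If a random vector $V$ in $[0,1]^n$ has density $g$, then for every Borel set
$B\subset[0,1]^n$,
\[
 2\,|\Pr(V\in B)-\cL^n(B)|^2\le\E\log g(V).
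\]
\end{thm}

\begin{thm}[Dvoretzky--Kiefer--Wolfowitz]\label{thm:DKW}
If $U$ is uniform on $[0,1]^n$ and $K>0$, then
\[
 \Pr\Bigl(\max_{1\le i\le n}|U_{(i)}-i/n|>Kn^{-1/2}\Bigr)\le Ce^{-2K^2},
\]
where $C$ is an absolute constant.
\end{thm}

We only need that this probability tends to $0$ as $K\to\infty$, uniformly in
$n$, a fact that goes back to Kolmogorov.

\section{The range \texorpdfstring{$1\le p<\infty$}{1<=p<infinity}}

In this section $p$ is finite, and we prove \eqref{eq:two-sided}. After
reflecting the interval if necessary, we have $\alpha_+=\alpha_*$.

\subsection{One-dimensional estimate}

\begin{lem}\label{lem:quantile}
The quantile function has the following properties.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item If $u,v\in[0,1]$, $\eps>0$, and $|u-v|\le\eps$, then
$|Q(u)-Q(v)|\lesssim\eps\,(|u-\theta|+\eps)^{-\gamma}$.
\item There is $h>0$ with $\theta+2h<1$ such that
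$Q(v)-Q(u)\gtrsim(v-u)(v-\theta)^{-\gamma}$ whenever
$\theta\le u<v\le\theta+2h$.
\end{enumerate}
\end{lem}

\begin{proof}
On the set $0<\pm(x-a)<2\delta$, integration of \eqref{eq:power} gives
$|F(x)-\theta|\asymp|x-a|^{\alpha_\pm+1}$, and hence
$\rho\asymp|F-\theta|^{\alpha_\pm/(\alpha_\pm+1)}$ a.e.\ there. Both exponents
are at most $\gamma$, and the one on the right of $a$ equals $\gamma$. In view
of \eqref{eq:away} and $|F-\theta|\le1$, we get
$\rho\gtrsim|F-\theta|^\gamma$ a.e.\ on $[0,1]$, and
$\rho\asymp|F-\theta|^\gamma$ a.e.\ on $[a,Q(\theta+2h)]$ for a small $h>0$.
For $u<v$, the substitution $s=F(x)$ now gives
\begin{equation}\label{eq:increment}
 \int_u^v|s-\theta|^{-\gamma}\,ds
 =\int_{Q(u)}^{Q(v)}\frac{\rho(x)}{|F(x)-\theta|^{\gamma}}\,dx
 \gtrsim Q(v)-Q(u),
\end{equation}
with $\asymp$ in place of $\gtrsim$ when $u,v\in[\theta,\theta+2h]$. The
latter case proves (ii).

For (i), we bound the integral of $|s-\theta|^{-\gamma}$ over $|s-u|\le\eps$.
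If $|u-\theta|\ge2\eps$, then $|s-\theta|\ge(|u-\theta|+\eps)/3$ on this
range, which suffices. Otherwise, as $\gamma<1$, the integral is at most
$\int_{-3\eps}^{3\eps}|s|^{-\gamma}\,ds\asymp\eps^{1-\gamma}
\asymp\eps(|u-\theta|+\eps)^{-\gamma}$.
\end{proof}

\subsection{Upper bound}

\begin{lem}\label{lem:coupling}
Let $B\subset[0,1]^n$ be a Borel set with $\cL^n(B)\ge1/2$. There are random
vectors $U$ and $V$, uniform on $[0,1]^n$ and on $B$ respectively, and random
variables $\eps_1,\dots,\eps_n\in[0,1]$, such that each $\eps_i$ is
independent of $U_i$ and
\[
 |U_i-V_i|\le\eps_i,\qquad\sum_{i=1}^n\E\eps_i^2\le1.
\]
\end{lem}

\begin{proof}
Take $V$ uniform on $B$. Let $g_i$ and $G_i$ be the conditional density and
the conditional distribution function of $V_i$ given
$V_{<i}:=(V_1,\dots,V_{i-1})$. Define
\[
 U_i:=G_i(V_i),\qquad\eps_i:=\max_{0\le s\le1}|G_i(s)-s|,
\]
so that $|U_i-V_i|\le\eps_i$. As $G_i$ is continuous, the conditional law of
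$U_i$ given $V_{<i}$ is uniform on $[0,1]$. Thus $U_i$ is independent of
$V_{<i}$, and therefore of $(U_1,\dots,U_{i-1},\eps_i)$, which is a function of
$V_{<i}$. In particular, $U$ is uniform on $[0,1]^n$.

Theorem~\ref{thm:Pinsker} in dimension one gives
$2\eps_i^2\le\E[\log g_i(V_i)\mid V_{<i}]$. The product $\prod_ig_i(V_i)$ is
almost surely the joint density of $V$ evaluated at $V$, namely
$1/\cL^n(B)\le2$. Taking expectations and summing, we obtain
$2\sum_i\E\eps_i^2\le\log2$.
\end{proof}

\begin{prop}\label{prop:upper}
For every $0<\kappa<1$ and $n\ge1$,
\[
 \ObsDiam(X_{n,p};-\kappa)^p\lesssim
 M_n:=\max_{n^{-1/2}\le\eps\le1}\Lambda(\eps).
\]
\end{prop}

\begin{proof}
Consider a $1$-Lipschitz function $f$ on $X_{n,p}$ with median $m$. Apply
Lemma~\ref{lem:coupling} to $B:=\{f\circ Q\le m\}$, and put
$e_i:=\max\{\eps_i,n^{-1/2}\}$. Then $\sum_i\E e_i^2\le2$. Since $U_i$ is
uniform and independent of $e_i$, Lemma~\ref{lem:quantile}(i) yields
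\[
 \E|Q(U_i)-Q(V_i)|^p
 \lesssim\E\left[e_i^p\int_0^1(|u-\theta|+e_i)^{-\gamma p}\,du\right]
 \le2\,\E\bigl[e_i^2\Lambda(e_i)\bigr]\le2M_n\,\E e_i^2.
\]
We sum over $i$ and use $f(Q(V))\le m$ to get
\[
 \int(f-m)_+^p\,d\mu^{\otimes n}\le\E\,d_p(Q(U),Q(V))^p\lesssim M_n.
\]
The same applies to $-f$ and $-m$, so
$\int|f-m|^p\,d\mu^{\otimes n}\le CM_n$. By Markov's inequality, the closed
interval with center $m$ and radius $(CM_n/\kappa)^{1/p}$ has
$f_*\mu^{\otimes n}$-measure at least $1-\kappa$.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
For every $0<\kappa<1$ and all sufficiently large $n$,
\[
 \ObsDiam(X_{n,p};-\kappa)^p\gtrsim\Lambda(n^{-1/2}).
\]
\end{prop}

\begin{proof}
Put $r:=n^{-1/2}$, $\eta:=(1-\kappa)/3$, and $t:=\eta r\le1/3$. Let $U$ be
uniform on $[0,1]^n$, and define $V_i:=U_i^{1-t}$. The $V_i$ are independent
with density $g(v)=v^{t/(1-t)}/(1-t)$. Since $g(V_i)=U_i^t/(1-t)$ and
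$\E\log U_i=-1$,
\[
 \E\log\prod_{i=1}^ng(V_i)=n\bigl(-t-\log(1-t)\bigr)\le nt^2=\eta^2.
\]
Theorem~\ref{thm:Pinsker} therefore shows that
\begin{equation}\label{eq:TV}
 \Pr(V\in B)\le\Pr(U\in B)+\eta\qquad\text{for all Borel }B\subset[0,1]^n.
\end{equation}

Next we estimate how far the order statistics move. We have
$V_{(i)}=U_{(i)}^{1-t}$ and
\begin{equation}\label{eq:shift}
 tu\log(1/u)\le u^{1-t}-u\le t\qquad(0<u\le1),
\end{equation}
because $e^s\ge1+s$ and $u^{1-t}\le(1-t)u+t$. By Theorem~\ref{thm:DKW}, there
is $K=K(\kappa)>0$ such that the event
\[
 A:=\Bigl\{\max_i|U_{(i)}-i/n|\le Kr\Bigr\}
\]
has probability at least $1-\eta$. Take $h$ from
Lemma~\ref{lem:quantile}(ii), let $n$ be so large that $(2K+2)r\le h$, and set
\[
 k:=\lceil n(\theta+Kr)\rceil,\qquad\ell:=\lfloor hn\rfloor,\qquad
 b_j:=(j/n+r)^{-\gamma}\quad(0\le j\le\ell).
\]
Note that $k+\ell\le n(\theta+2h)<n$. On $A$, the upper bound in
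\eqref{eq:shift} gives, for $0\le j\le\ell$,
\[
 \theta\le U_{(k+j)}\le V_{(k+j)}\le\theta+j/n+(2K+2)r\le\theta+2h<1.
\]
The lower bound in \eqref{eq:shift} then gives
$V_{(k+j)}-U_{(k+j)}\gtrsim r$, and Lemma~\ref{lem:quantile}(ii) provides
$c=c(\rho,\kappa)>0$ with
\begin{equation}\label{eq:gain}
 Q(V_{(k+j)})-Q(U_{(k+j)})\ge crb_j\qquad\text{on $A$, for }0\le j\le\ell.
\end{equation}

Our observable is the linear combination dual to $b=(b_0,\dots,b_\ell)$:
\[
 f(x):=\|b\|_p^{1-p}\sum_{j=0}^\ell b_j^{p-1}x_{(k+j)}.
\]
It is $1$-Lipschitz on $X_{n,p}$ by H\"older's inequality and
Lemma~\ref{lem:sort}. Put $Z:=f(Q(U))$, $Z':=f(Q(V))$, and $D:=cr\|b\|_p$.
The increasing map $Q$ commutes with sorting, so \eqref{eq:gain} implies
$Z'\ge Z+D$ on $A$. For any interval $[y,z]$ of length less than $D$, this and
\eqref{eq:TV} give
\[
 \Pr(Z\ge y)-\eta\le\Pr(Z'>z)\le\Pr(Z>z)+\eta.
\]
Hence $\Pr(y\le Z\le z)\le2\eta<1-\kappa$. As $Z$ has law
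$f_*\mu^{\otimes n}$, we conclude that $\ObsDiam(X_{n,p};-\kappa)\ge D$.
Finally, $(s+r)^{-\gamma p}$ decreases in $s$ and $n=r^{-2}$, so
\[
 (D/c)^p=r^p\sum_{j=0}^\ell(j/n+r)^{-\gamma p}
 \ge r^{p-2}\int_0^h(s+r)^{-\gamma p}\,ds\ge h\Lambda(r).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Main Theorem]
The space $X_{n,\infty}$ has diameter $1$, so Lemma~\ref{lem:constant} settles
$p=\infty$. Let $p<\infty$. The numbers $\gamma p-1$ and $\alpha_*(p-1)-1$
have the same sign, and integration in \eqref{eq:Lambda} gives, uniformly for
$0<\eps\le1$,
\begin{equation}\label{eq:regimes}
 \Lambda(\eps)\asymp
 \begin{cases}
 \eps^{p-2},&\alpha_*(p-1)<1,\\
 \eps^{p-2}\log(2/\eps),&\alpha_*(p-1)=1,\\
 \eps^{\frac p{\alpha_*+1}-1},&\alpha_*(p-1)>1.
 \end{cases}
\end{equation}

If $p>2$ and $\alpha_*\le p-1$, each of these expressions is bounded. Then
Proposition~\ref{prop:upper} and Lemma~\ref{lem:constant} give
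$\ObsDiam(X_{n,p};-\kappa)\asymp1$.

In the remaining cases, the right-hand side of \eqref{eq:regimes} is
nonincreasing in $\eps$. For $p\le2$, this is clear in the first two lines,
and in the third we have $\alpha_*>1/(p-1)\ge p-1$, so the exponent is
negative. For $p>2$ and $\alpha_*>p-1$, the third line applies, again with a
negative exponent. Thus $M_n\asymp\Lambda(n^{-1/2})$, and
Propositions~\ref{prop:upper} and~\ref{prop:lower} yield
\[
 \ObsDiam(X_{n,p};-\kappa)\asymp\Lambda(n^{-1/2})^{1/p}\asymp
 \begin{cases}
 n^{1/p-1/2},&\alpha_*(p-1)<1,\\
 n^{1/p-1/2}(\log n)^{1/p},&\alpha_*(p-1)=1,\\
 n^{\frac1{2p}-\frac1{2(\alpha_*+1)}},&\alpha_*(p-1)>1.
 \end{cases}
\]
This accounts for the other five cases of the theorem, with $p=1$ contained in
the first line.
\end{proof}

\end{document}
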